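\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\pa}{par}

\begin{document}

\title{Moves on $k$-graphs via operator models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eckhardt, Fieldhouse, Gent, Gillaspy, Gonzales, and Pask proved that in-splitting, delay, sink deletion, and reduction turn a row-finite source-free $k$-graph into another one whose $C^*$-algebra is Morita equivalent to that of the first. We give a short proof of this theorem. It rests on the observation that uniqueness of factorizations in a colored graph is automatic once the graph carries a Cuntz--Krieger family with nonzero vertex projections. For each move we write down one such family, in the original algebra or in the $2\times2$ matrices over it. That family shows both that the move produces a $k$-graph and that the Morita equivalence class is unchanged.
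\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Unital graph $C^*$-algebras admit a geometric classification: by a theorem of Eilers, Restorff, Ruiz, and S\o rensen \cite{errs}, two of them are Morita equivalent exactly when their graphs are connected by moves from a short list. Several of these moves go back to flow equivalence in symbolic dynamics \cite{ps}, and were developed for graph algebras in \cite{bp,cg,sor}.

The higher-rank graphs, or $k$-graphs, of Kumjian and Pask \cite{kp} give a much larger class of $C^*$-algebras. Eckhardt, Fieldhouse, Gent, Gillaspy, Gonzales, and Pask \cite{moves} defined four moves in this setting: in-splitting, delay, sink deletion, and reduction. Their main result is the following. \emph{If $\Lambda$ is a row-finite source-free $k$-graph and $\Lambda_M$ is obtained from $\Lambda$ by one of these moves, then $\Lambda_M$ is a row-finite source-free $k$-graph and $C^*(\Lambda_M)$ is Morita equivalent to $C^*(\Lambda)$; for in-splitting, the two algebras are isomorphic.} Lippert \cite{lippert} later introduced a more general reduction, which includes that of \cite{moves} and undoes delay. An out-splitting move is studied in \cite{agnr}, and in-splitting and sink deletion are treated for Kumjian--Pask algebras in \cite{hmps}.

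The arguments of \cite{moves}, like those of \cite{lippert,agnr}, have two separate stages. First one shows combinatorially that the output of the move is a $k$-graph, using the criterion of Hazlewood, Raeburn, Sims, and Webster \cite{hrsw} or a variant of it. For delay, this leads in \cite{moves} to a study of three- and four-dimensional cubes. Then one compares the algebras. For delay and reduction, \cite{moves} does so by rewriting arbitrary paths to identify a corner, and then applying a theorem of Allen \cite{allen}.

In this paper we prove the full theorem of \cite{moves} by building the operators first. Two distinct paths with the same sequence of colors give partial isometries with orthogonal ranges, so they can never be identified by a relation which the operators respect. Thus a single Cuntz--Krieger family with nonzero vertex projections settles the uniqueness of factorizations, and no cubes need to be checked. The same family then yields the Morita equivalence, by a computation involving only edges. Besides basic facts from \cite{kp}, including the gauge-invariant uniqueness theorem, we need only that a $C^*$-algebra is Morita equivalent to each of its full hereditary subalgebras. No result of \cite{moves}, \cite{hrsw}, or \cite{allen} is used.

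Several ingredients are borrowed. Proving uniqueness of normal forms by means of a representation is an old device, associated with van der Waerden \cite{vdw}. The parent maps, the use of reweighted gauge actions, and the families for sink deletion and reduction come from \cite{moves}. Our isomorphism for in-splitting is the inverse of theirs, and our treatment of sink deletion is essentially theirs. The matrix model for delay is an operator version of the two-story tower familiar from flow equivalence. The simplification comes from Theorem \ref{thm:model}, from placing the delayed graph inside $M_2(C^*(\Lambda))$, where the required corner is visible at once, and from computing the corner for reduction on generators.

The paper is organized as follows. Section \ref{sec:notation} fixes notation and proves Theorem \ref{thm:model}. Sections \ref{sec:insplit}--\ref{sec:reduction} take the four moves in turn. In each we recall the definition, show that the result is a $k$-graph (Theorems \ref{thm:IKG}, \ref{thm:DKG}, \ref{thm:SKG}, and \ref{thm:RKG}), and then compare the $C^*$-algebras (Theorems \ref{thm:Iiso}, \ref{thm:DME}, \ref{thm:SME}, and \ref{thm:RME}).

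\section{Notation}\label{sec:notation}

Let $e_1,\dots,e_k$ be the standard generators of $\N^k$, where $0\in\N$.

\begin{definition}\cite{kp}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that each $\lambda$ of degree $m+n$ factors uniquely as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Put $\Lambda^n=d^{-1}(n)$. The elements of $\Lambda^0$ are the \emph{vertices}, those of $\Lambda^{e_i}$ are the \emph{edges of color $i$}, and $\Lambda^1$ is the set of all edges. For a vertex $v$ and a set $F\subseteq\Lambda$, we write $vF$ and $Fv$ for the elements of $F$ with range $v$ and with source $v$, respectively. We call $\Lambda$ \emph{row-finite} if every $v\Lambda^{e_i}$ is finite, and \emph{source-free} if every $v\Lambda^{e_i}$ is nonempty.
\end{definition}

A \emph{square} in $\Lambda$ is an equation $ab=b'a'$ in which $a,a'$ are edges of one color and $b,b'$ are edges of another. Each composable pair of edges of different colors is a side of exactly one square.

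A \emph{$k$-colored graph} is a countable directed graph $H$ in which each edge $a$ has a degree $d(a)\in\{e_1,\dots,e_k\}$. It is row-finite if each vertex receives finitely many edges. Its path category $H^*$ consists of the vertices and the strings $\mu=a_1\cdots a_n$ of edges with $s(a_j)=r(a_{j+1})$. The \emph{color word} of $\mu$ is $(d(a_1),\dots,d(a_n))$, and $d(\mu)$ is the sum of its entries. By a \emph{congruence} we mean an equivalence relation $\sim$ on $H^*$ which preserves $r$, $s$, and $d$ and is compatible with concatenation. Then $H^*/{\sim}$ is a category with a degree functor. We say that $\sim$ \emph{swaps colors} if each path of two differently colored edges is equivalent to at least one path with those colors in the opposite order.

Every $k$-graph $\Lambda$ has the form $G^*/{\sim}$, where $G$ is its \emph{1-skeleton} (the colored graph of its vertices and edges) and $\sim$ identifies paths with the same product. This congruence is generated by the squares. Indeed, squares let us rearrange a color word at will, and equivalent paths with the same color word coincide by unique factorization.

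The Cuntz--Krieger relations make sense before we know that $H^*/{\sim}$ is a $k$-graph.

\begin{definition}
Let $\sim$ be a congruence on a row-finite $k$-colored graph $H$. Suppose we are given projections $P_x$ and elements $T_a$ of a $C^*$-algebra, indexed by the vertices and edges of $H$. Put $T_x=P_x$ and $T_{a_1\cdots a_n}=T_{a_1}\cdots T_{a_n}$. We call $\{P_x,T_a\}$ a \emph{Cuntz--Krieger family} for $(H,\sim)$ if
\begin{enumerate}
\item[(CK1)] $P_xP_y=0$ for $x\ne y$;
\item[(CK2)] $T_\mu=T_\nu$ whenever $\mu\sim\nu$;
\item[(CK3)] $T_a^*T_a=P_{s(a)}$ for every edge $a$;
\item[(CK4)] $P_x=\sum_{r(a)=x,\ d(a)=e_i}T_aT_a^*$ for every vertex $x$ and color $i$.
\end{enumerate}
A \emph{model} for $(H,\sim)$ is such a family in which every $P_x$ is nonzero.
\end{definition}

Projections whose sum is a projection are mutually orthogonal. So (CK1), (CK3), and (CK4) alone imply that
\begin{equation}\label{eq:basic}
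T_a=P_{r(a)}T_aP_{s(a)},\qquad\text{and}\qquad T_a^*T_b=0\ \text{ for distinct edges $a,b$ of the same color.}
\end{equation}

\begin{theorem}\label{thm:model}
Let $\sim$ be a congruence on a row-finite $k$-colored graph $H$. If $\sim$ swaps colors and $(H,\sim)$ has a model, then $H^*/{\sim}$ is a row-finite source-free $k$-graph with 1-skeleton $H$.
\end{theorem}

\begin{proof}
Suppose that $\mu$ and $\nu$ have the same color word. Cancelling one edge at a time with (CK3) and \eqref{eq:basic} gives $T_\mu^*T_\nu=\delta_{\mu,\nu}P_{s(\mu)}$. If also $\mu\sim\nu$, then $T_\mu^*T_\nu=T_\mu^*T_\mu\ne0$, so $\mu=\nu$. On the other hand, we can rearrange a color word arbitrarily by swapping adjacent colors. Hence a class of degree $n$ contains exactly one path for each color word of degree $n$.

Given a class $\lambda$ of degree $m+n$, fix color words of degrees $m$ and $n$, and take the representative of $\lambda$ whose color word is their concatenation. Cutting this path in two factors $\lambda$. Any factorization into classes of degrees $m$ and $n$ is this one, as we see by representing the factors with the two chosen words. So $H^*/{\sim}$ is a $k$-graph. Vertices and edges form singleton classes, so its 1-skeleton is $H$. Finally, no sum in (CK4) is empty, because $P_x\ne0$.
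\end{proof}

\emph{From now on, $\Lambda$ is a row-finite source-free $k$-graph with 1-skeleton $G$.} We write $A=C^*(\Lambda)$ for the $C^*$-algebra generated by a universal Cuntz--Krieger family $\{p_x,t_a\}$ for $\Lambda=G^*/{\sim}$. This is the algebra of \cite{kp}, since (CK3) and (CK4) extend from edges to all degrees by induction. Each $p_x$ is nonzero \cite[Proposition 2.11]{kp}, and the elements $t_\lambda t_\mu^*$ with $\lambda,\mu\in\Lambda$ span a dense subspace of $A$ \cite[Lemma 3.1]{kp}. We will use the gauge-invariant uniqueness theorem in the following form.

\begin{theorem}\cite[Theorem 3.4]{kp}\label{thm:giut}
Let $\{P_x,T_a\}$ be a model, in a $C^*$-algebra $B$, for a row-finite source-free $k$-graph $\Gamma$. Suppose that $\T^k$ has an action $\beta$ on $B$ with $\beta_z(P_x)=P_x$ and $\beta_z(T_a)=z^{d(a)}T_a$ for all $x$, $a$, and $z$. Then $C^*(\Gamma)$ is isomorphic to the $C^*$-subalgebra generated by the model.
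\end{theorem}

Our actions come from \emph{weights}, that is, functions $c:\Lambda^1\to\Z^k$ with $c(a)+c(b)=c(b')+c(a')$ for every square $ab=b'a'$. Since the squares generate $\sim$, a weight extends to a functor $c:\Lambda\to\Z^k$. For $z\in\T^k$, the family $\{p_x,z^{c(a)}t_a\}$ therefore satisfies (CK1)--(CK4), and universality gives an endomorphism $\beta^c_z$ of $A$ with
\[
\beta^c_z(p_x)=p_x,\qquad \beta^c_z(t_\lambda)=z^{c(\lambda)}t_\lambda .
\]
These maps are multiplicative in $z$ and continuous in $z$ on each $t_\lambda t_\mu^*$, so they form an action of $\T^k$ (compare \cite[Lemma 2.9]{moves}).

Lastly, a $C^*$-subalgebra $C$ of $B$ is \emph{hereditary} if $CBC\subseteq C$, and \emph{full} if it lies in no proper closed ideal of $B$. When both hold, $\overline{CB}$ is an imprimitivity bimodule, so $C$ and $B$ are Morita equivalent (see \cite{brown}). If $B$ is generated by a Cuntz--Krieger family, then by \eqref{eq:basic} $C$ is full as soon as the ideal it generates contains all the vertex projections.

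\begin{remark}
In \cite{moves}, the assertions that in-splitting and sink deletion produce source-free $k$-graphs are stated without row-finiteness. Our proofs cover this case too. For any source-free $\Lambda$, let $t_\lambda$ be the operator on $\ell^2(\Lambda^\infty)$ which prefixes $\lambda$ to the infinite paths with range $s(\lambda)$ and kills the others. These operators are nonzero and satisfy (CK1)--(CK4) with strongly convergent sums. With the sums read in this way and row-finiteness omitted, the proofs of Theorems \ref{thm:model}, \ref{thm:IKG}, and \ref{thm:SKG} are unchanged.
\end{remark}

\section{In-splitting}\label{sec:insplit}

In-splitting divides the edges entering a vertex $v$ between two copies of $v$. In the algebra, it cuts $p_v$ into two pieces.

\begin{definition}\cite[Section 3]{moves}
Let $v\in\Lambda^0$, and let $v\Lambda^1=\E_1\sqcup\E_2$ be a partition into nonempty sets which satisfies the \emph{pairing condition}: for each square $ab=b'a'$ with range $v$, the edges $a$ and $b'$ lie in the same part.

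The vertices of $G_I$ are those of $G$, with $v$ replaced by $v^1$ and $v^2$. Put $\pa(v^j)=v$, and $\pa(x)=x$ for the other vertices. For $a\in\Lambda^1$, put $\rho(a)=v^j$ if $a\in\E_j$, and $\rho(a)=r(a)$ if $r(a)\ne v$. The edges of $G_I$ are the pairs $(a,x)$ with $a\in\Lambda^1$ and $\pa(x)=s(a)$; such an edge has source $x$, range $\rho(a)$, and degree $d(a)$. Thus exactly the edges leaving $v$ are doubled. Setting $\pa(a,x)=a$ defines a functor $\pa:G_I^*\to\Lambda$. Write $\mu\sim_I\nu$ if $\mu$ and $\nu$ have the same source, the same range, and the same image under $\pa$. The \emph{in-splitting} of $\Lambda$ is $\Lambda_I=G_I^*/{\sim_I}$.
\end{definition}

\begin{theorem}\label{thm:IKG}
$\Lambda_I$ is a row-finite source-free $k$-graph.
\end{theorem}

\begin{proof}
Clearly $G_I$ is row-finite and $\sim_I$ is a congruence. The pairing condition says that $\rho(a)=\rho(b')$ for every square $ab=b'a'$. Hence $(a,\rho(b))(b,x)\sim_I(b',\rho(a'))(a',x)$, and $\sim_I$ swaps colors.

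Choose a color $i$ and define
\begin{equation}\label{eq:Imodel}
P_x=\sum_{a\in\Lambda^{e_i},\ \rho(a)=x}t_at_a^*,\qquad\quad T_{(a,x)}=t_aP_x .
\end{equation}
The projection $P_x$ does not depend on $i$. Indeed, for $j\neq i$, (CK4) expands it as the sum of $t_{ab}t_{ab}^*$ over the squares $ab=b'a'$ in colors $i,j$ with $\rho(a)=x$, and this description is symmetric in $i$ and $j$ because $\rho(a)=\rho(b')$. Each $x$ equals $\rho(a)$ for some edge $a$, so $P_x\neq0$. The $P_x$ are mutually orthogonal, and
\begin{equation}\label{eq:Isum}
\sum_{\pa(x)=w}P_x=p_w\qquad(w\in\Lambda^0).
\end{equation}
This gives (CK3), and also $\sum_xT_{(a,x)}T_{(a,x)}^*=t_at_a^*$, so (CK4) is just the definition of $P_x$. By \eqref{eq:basic} we can drop the interior projections from a product $T_\mu$, leaving $T_\mu=t_{\pa(\mu)}P_{s(\mu)}$; this proves (CK2). Theorem \ref{thm:model} now applies.
\end{proof}

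\begin{theorem}\label{thm:Iiso}
$C^*(\Lambda_I)\cong C^*(\Lambda)$.
\end{theorem}

\begin{proof}
The model \eqref{eq:Imodel} satisfies the hypothesis of Theorem \ref{thm:giut} for the action $\beta^d$. It generates $A$, since \eqref{eq:Isum} gives $p_w$ and $t_a=\sum_xT_{(a,x)}$.
\end{proof}

\section{Delay}\label{sec:delay}

Delay subdivides an edge, together with all the edges linked to it through squares. We will keep the old vertices in the upper left corner of $M_2(A)$ and place the new ones in the lower right corner.

\begin{definition}\cite[Section 4]{moves}
Fix an edge $f$, and number the colors so that $f$ has color $1$. Let $\E\subseteq\Lambda^{e_1}$ be the smallest set containing $f$ such that, for each square $bg=ha$ with $g,h\in\Lambda^{e_1}$, we have $g\in\E$ if and only if $h\in\E$. Call such a square \emph{delayed} if $g,h\in\E$.

The graph $G_D$ has the vertices of $G$ and a new vertex $v_g$ for each $g\in\E$. Its edges are the \emph{old} edges $\Lambda^1\setminus\E$; two edges $g^1:s(g)\to v_g$ and $g^2:v_g\to r(g)$ of color $1$ for each $g\in\E$; and a \emph{rung} $e_{bg}:v_g\to v_h$, with the color of $b$, for each delayed square $bg=ha$:
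\[
\begin{tikzcd}[column sep=large]
s(g)\ar[r,"g^1"]\ar[d,"a"'] & v_g\ar[r,"g^2"]\ar[d,"e_{bg}"] & r(g)\ar[d,"b"]\\
s(h)\ar[r,"h^1"'] & v_h\ar[r,"h^2"'] & r(h)
\end{tikzcd}
\]
Let $\sim_D$ be the congruence generated by the following relations.
\begin{enumerate}
\item[(D1)] $ab\sim_D b'a'$ for each square $ab=b'a'$ of old edges.
\item[(D2)] $bg^2\sim_D h^2e_{bg}$ and $e_{bg}g^1\sim_D h^1a$ for each delayed square $bg=ha$.
\item[(D3)] $e_{ah}e_{bg}\sim_D e_{b'h'}e_{a'g}$ for each square $ab=b'a'$ not involving color $1$ and each $g\in\E$ with $r(g)=s(b)$. Here $v_h=r(e_{bg})$ and $v_{h'}=r(e_{a'g})$.
\end{enumerate}
(Both sides of (D3) have range $v_l$, where $l$ is the edge of color $1$ at the range end of $abg=b'a'g$.) The \emph{delay} of $\Lambda$ at $f$ is $\Lambda_D=G_D^*/{\sim_D}$.
\end{definition}

\begin{theorem}\label{thm:DKG}
$\Lambda_D$ is a row-finite source-free $k$-graph.
\end{theorem}

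\begin{proof}
A vertex of $\Lambda$ receives the same edges in $G_D$ as in $G$, with $g^2$ in place of $g\in\E$. The vertex $v_h$ receives $h^1$, and one rung for each edge $a\in s(h)\Lambda^1$ not of color $1$. So $G_D$ is row-finite. A path of two differently colored edges which contains some $g^1$ or $g^2$ is one of the four paths in (D2). Any other such path consists of two old edges or of two rungs, and appears in (D1) or (D3). So $\sim_D$ swaps colors.

For $g\in\E$ put $q_g=t_gt_g^*$; these projections are nonzero and mutually orthogonal. Let $\theta_{ij}$ be the matrix units of $M_2$. For $x\in\Lambda^0$, old edges $a$, and $g\in\E$, define elements of $A\otimes M_2$ by
\begin{equation}\label{eq:Dmodel}
\begin{aligned}
P_x&=p_x\otimes\theta_{11}, &\qquad T_a&=t_a\otimes\theta_{11}, &\qquad T_{g^1}&=t_g\otimes\theta_{21},\\
P_{v_g}&=q_g\otimes\theta_{22}, & T_{e_{bg}}&=t_bq_g\otimes\theta_{22}, & T_{g^2}&=q_g\otimes\theta_{12}.
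\end{aligned}
\end{equation}
Relations (CK1) and (CK3) are immediate. At the vertices of $\Lambda$, (CK4) is inherited from $A$, because $T_{g^2}T_{g^2}^*=t_gt_g^*\otimes\theta_{11}$. At $v_h$ we have $T_{h^1}T_{h^1}^*=P_{v_h}$, and for a delayed square $bg=ha$,
\[
T_{e_{bg}}T_{e_{bg}}^*=t_bt_gt_g^*t_b^*\otimes\theta_{22}=t_h(t_at_a^*)t_h^*\otimes\theta_{22}.
\]
For $i\neq 1$, summing over $a\in s(h)\Lambda^{e_i}$ gives $P_{v_h}$. Thus (CK4) holds.

It suffices to check (CK2) on the generating relations, and (D1) is clear. For a delayed square $bg=ha$ we have $t_bq_g=t_ht_at_g^*$, so $q_ht_bq_g=t_bq_g$. Hence both sides of the first relation in (D2) give $t_bq_g\otimes\theta_{12}$, both sides of the second give $t_{bg}\otimes\theta_{21}$, and both sides of (D3) give $t_{ab}q_g\otimes\theta_{22}$. Theorem \ref{thm:model} completes the proof.
\end{proof}

\begin{theorem}\label{thm:DME}
$C^*(\Lambda_D)$ is Morita equivalent to $C^*(\Lambda)$.
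\end{theorem}

\begin{proof}
Put $c(g)=2e_1$ for $g\in\E$, and $c(a)=d(a)$ for old edges $a$. This is a weight, by the definition of $\E$. Conjugation by $\operatorname{diag}(z_1,1)$ multiplies $\theta_{12}$ by $z_1$ and $\theta_{21}$ by $z_1^{-1}$. So the action $\beta^c_z\otimes\operatorname{Ad}\operatorname{diag}(z_1,1)$ satisfies the hypothesis of Theorem \ref{thm:giut}, and the algebra $B$ generated by \eqref{eq:Dmodel} is isomorphic to $C^*(\Lambda_D)$.

Since $T_{g^2}T_{g^1}=t_g\otimes\theta_{11}$, the algebra $B$ contains $A\otimes\theta_{11}\cong A$. This subalgebra is hereditary in $A\otimes M_2$, and hence in $B$. It is full in $B$, because it contains $P_x$ for $x\in\Lambda^0$, and $P_{v_g}=T_{g^1}P_{s(g)}T_{g^1}^*$.
\end{proof}

\section{Sink Deletion}\label{sec:sink}

This move removes a vertex that emits no edge of some color, along with everything that can be reached from it. The model is a subfamily of $\{p_x,t_a\}$.

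\begin{definition}\cite[Section 5]{moves}
Suppose that $v\in\Lambda^0$ satisfies $\Lambda^{e_i}v=\emptyset$ for some color $i$, and put $X=\{x\in\Lambda^0:x\Lambda v=\emptyset\}$. Note that $r(\lambda)\in X$ implies $s(\lambda)\in X$. Let $G_S$ be the subgraph of $G$ consisting of $X$ and the edges with range in $X$, and let $\sim_S$ be the restriction of $\sim$ to $G_S^*$. The result of \emph{deleting the sink} $v$ is $\Lambda_S=G_S^*/{\sim_S}$.
\end{definition}

\begin{theorem}\label{thm:SKG}
$\Lambda_S$ is a row-finite source-free $k$-graph.
\end{theorem}

\begin{proof}
The paths of $G_S$ are exactly the paths of $G$ with range in $X$. So $\sim_S$ swaps colors, and $\{p_x,t_a:x\in X,\ r(a)\in X\}$ is a model. Apply Theorem \ref{thm:model}.
\end{proof}

\begin{theorem}\label{thm:SME}
$C^*(\Lambda_S)$ is Morita equivalent to $C^*(\Lambda)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:giut} with the action $\beta^d$, the algebra $B$ generated by this model is isomorphic to $C^*(\Lambda_S)$. It contains $t_\lambda t_\mu^*$ whenever $r(\lambda),r(\mu)\in X$. So $B$ is the closed span of the spaces $p_xAp_y$ with $x,y\in X$, which is hereditary in $A$.

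Every edge $a$ of color $i$ has $s(a)\in X$. Otherwise there would be a path $a\lambda$ with source $v$, and refactoring it would give an edge of color $i$ with source $v$. Thus every $p_w=\sum_{a\in w\Lambda^{e_i}}t_ap_{s(a)}t_a^*$ lies in the ideal generated by $B$, and $B$ is full.
\end{proof}

\section{Reduction}\label{sec:reduction}

Reduction removes a vertex which has just one incoming and one outgoing edge of each color, provided that these edges fit together in the following sense.

\begin{definition}\cite[Section 6]{moves}
A set $E\subseteq\Lambda^1$ is a \emph{complete edge} if it has exactly one edge of each color, its edges share a source and share a range, and for each square $ab=b'a'$ we have $a\in E\Leftrightarrow b'\in E$ and $b\in E\Leftrightarrow a'\in E$.

Suppose that $v\Lambda^1=\{g_1,\dots,g_k\}$ and $\Lambda^1v=\{h_1,\dots,h_k\}$ are complete edges, indexed by color, and that the common range $w$ of the $h_i$ is not $v$. In particular, no $g_i$ is an $h_j$. Fix an edge of $\Lambda^1v$, and number the colors so that it is $h_1$. Form $G_R$ from $G$ by deleting $v$ and the $h_i$, and changing the range of each $g_i$ to $w$. Define a functor $\pa:G_R^*\to\Lambda$ which is the identity on vertices by
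\[
\pa(g_i)=h_1g_i,\qquad \pa(a)=a\ \text{ for all other edges } a.
\]
Write $\mu\sim_R\nu$ if $\pa(\mu)=\pa(\nu)$. The \emph{reduction} of $\Lambda$ at $v$ is $\Lambda_R=G_R^*/{\sim_R}$.
\end{definition}

Completeness of the two sets gives
\begin{equation}\label{eq:hg}
h_ig_j=h_jg_i\qquad(1\le i,j\le k).
\end{equation}
It also shows that the two sides of a square contain equally many edges from $\Lambda^1v$. Hence $c(h_i)=e_i-e_1$, together with $c(a)=d(a)$ for the other edges, defines a weight. Since $c(h_1)=0$,
\begin{equation}\label{eq:Rdegree}
c(\pa(\mu))=d(\mu)\qquad(\mu\in G_R^*).
\end{equation}

\begin{theorem}\label{thm:RKG}
$\Lambda_R$ is a row-finite source-free $k$-graph.
\end{theorem}

\begin{proof}
The graph $G_R$ is row-finite, and $\sim_R$ is a congruence by \eqref{eq:Rdegree}. Let $ab$ be a path in $G_R$, where $a$ has color $i$ and $b$ has color $j\ne i$. Write $\pa(a)=\varepsilon a$, where $\varepsilon$ is $h_1$ or a vertex and depends only on the range of $a$ in $\Lambda$.

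If $b\ne g_j$, then $ab$ is a side of a square $ab=b'a'$ in $\Lambda$. By completeness, neither $b'$ nor $a'$ lies in $\Lambda^1v$, and $a'\neq g_i$. So $b'a'$ is a path in $G_R$, and $\pa(b'a')=\varepsilon b'a'=\pa(ab)$. If $b=g_j$, then $s(a)=w$, and completeness gives a square $ah_j=a'h_i$ with $a'$ of color $j$. Then $a'g_i$ is a path in $G_R$, and by \eqref{eq:hg},
\[
\pa(ag_j)=\varepsilon ah_1g_j=\varepsilon ah_jg_1=\varepsilon a'h_ig_1=\varepsilon a'h_1g_i=\pa(a'g_i).
\]
Thus $\sim_R$ swaps colors.

Put $P_x=p_x$ for $x\neq v$, and $T_a=t_{\pa(a)}$. Relations (CK1)--(CK3) are immediate. By \eqref{eq:hg} we have $T_{g_i}=t_{h_i}t_{g_1}$, and (CK4) at $v$ reads $t_{g_1}t_{g_1}^*=p_v$. Therefore
\begin{equation}\label{eq:Rkey}
T_{g_i}T_{g_j}^*=t_{h_i}t_{h_j}^*\qquad(1\le i,j\le k).
\end{equation}
At the vertices of $G_R$, the only change to the incoming edges is that $g_i$ replaces $h_i$ at $w$. So the case $i=j$ of \eqref{eq:Rkey} gives (CK4), and Theorem \ref{thm:model} applies.
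\end{proof}

\begin{theorem}\label{thm:RME}
$C^*(\Lambda_R)$ is Morita equivalent to $C^*(\Lambda)$.
\end{theorem}

\begin{proof}
By \eqref{eq:Rdegree} and Theorem \ref{thm:giut} with the action $\beta^c$, the algebra $B$ generated by this model is isomorphic to $C^*(\Lambda_R)$. Put $Q=1-p_v$, in the unitization of $A$. The hereditary subalgebra $QAQ$ contains $B$, and it is full in $A$ because $p_v=t_{h_1}^*p_wt_{h_1}$. It remains to show that $QAQ\subseteq B$.

Words in the $t_a$ and $t_a^*$ span a dense subspace of $A$. Given such a word $W$, insert
\[
1=Q^*Q+t_{h_1}^*t_{h_1}
\]
between consecutive letters. This writes $QWQ$ as a sum of products of the elements $Ut_aV^*$ and their adjoints, where $a\in\Lambda^1$ and $U,V\in\{Q,t_{h_1}\}$. For each edge $a$, only one choice of $U$ and $V$ gives a nonzero element: $U=t_{h_1}$ exactly when $r(a)=v$, and $V=t_{h_1}$ exactly when $s(a)=v$. If $s(a)\neq v$, this element is $t_{\pa(a)}=T_a$. If $a=h_i$, it is $t_{h_i}t_{h_1}^*$, which equals $T_{g_i}T_{g_1}^*$ by \eqref{eq:Rkey}. In both cases it lies in $B$.
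\end{proof}

\begin{example}
For $k\ge2$, the path $h_2g_2$ has both endpoints in $G_R$, but it is not in the image of $\pa$. Its operator nevertheless lies in $B$, and the proof above finds it:
\[
t_{h_2}t_{g_2}=(t_{h_2}t_{h_1}^*)(t_{h_1}t_{g_2})=T_{g_2}T_{g_1}^*T_{g_2}.
\]
\end{example}

\end{document}
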